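\documentclass[pra,twocolumn,letterpaper]{revtex4-2}

\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}
\renewcommand{\vec}[1]{\mathbf{#1}}
\DeclareMathAlphabet\mathbfcal{OMS}{cmsy}{b}{n}
\newcommand{\xE}{\xi^{\mathrm{E}}}
\newcommand{\xM}{\xi^{\mathrm{M}}}
\newcommand{\rp}{\vec{r}_\perp}
\newcommand{\bE}{\mathbfcal{E}}
\newcommand{\bH}{\mathbfcal{H}}
\newcommand{\bD}{\mathbfcal{D}}
\newcommand{\bB}{\mathbfcal{B}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{All local orthogonality conditions for the modes of anisotropic optical waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
The guided modes of a lossless dielectric channel are orthogonal with respect to power and, as Kopylov and Hammer showed, with respect to the flow of Minkowski momentum.
We determine all conditions of this kind.
Take any cross-sectional integral that is sesquilinear in two mode profiles and finitely many of their derivatives, with coefficients given by a fixed analytic formula in the local permittivity.
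We prove that it vanishes for distinct modes of all anisotropic channels if and only if it equals the power product times a polynomial in the propagation constant.
The co-propagating modes of arbitrarily weakly guiding channels already enforce this.
Without derivatives, only the Poynting flux and the Minkowski stress remain, and their densities are fixed point by point.
We also extend the momentum condition to degenerate and complex modes, and to absorbing, bianisotropic, and twisted channels.
For the quantized field, the results list the local quadratic observables that guided photons conserve in every channel.
\end{abstract}

\maketitle

\noindent
Orthogonality conditions allow the modes of an optical waveguide (WG) to be treated as independent channels.
The classical condition concerns power \cite{Vassallo,Snyder}.
It has long been known for anisotropic and dissipative media \cite{Bresler,Barybin}, and it was recently connected with the left and right eigenstates of non-Hermitian optics \cite{Abdrabou}.

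Kopylov and Hammer \cite{KH} found a second condition.
For nondegenerate modes with real propagation constants in straight, lossless, nonmagnetic WGs, they proved that the cross terms of the Minkowski momentum flow vanish, and that the ratio of power to momentum flow is the phase velocity.
For a single mode, this ratio goes back to Haus and Kogelnik \cite{Haus}; see also Ref.~\cite{Loh}.
Two questions follow.
Are there further conditions, related for example to angular momentum or helicity?
And would one of the competing stress tensors \cite{Pfeifer} serve as well as Minkowski's?
The local conservation laws of the Maxwell equations have been classified in vacuum \cite{Anco}, but we know of no corresponding result for the orthogonality of guided modes.

In this letter, we first remove the restrictions on modes and media from the momentum condition.
We then prove a converse that answers both questions, for expressions of any differential order.
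Finally, we draw the consequences for quantized guided light.

\paragraph*{Waveguide modes.}

Fix a frequency $\omega>0$. Fields ${\sim}\exp(-i\omega t)$ satisfy
\begin{equation}
\nabla\times\vec e=i\omega\vec b,\quad
\nabla\times\vec h=-i\omega\vec d,\quad
\begin{pmatrix}\vec d\\ \vec b\end{pmatrix}
=\mathsf C\begin{pmatrix}\vec e\\ \vec h\end{pmatrix}.
\label{maxwell}
\end{equation}
For the moment, $\mathsf C(\vec r,\omega)$ is any bounded complex $6\times6$ matrix, possibly discontinuous in $\vec r=(\rp,z)$.
A tilde marks solutions for the adjoint medium $\mathsf C^\dagger$. It can be dropped for lossless media.
Two such fields define a mixed Poynting vector and a mixed Minkowski stress,
\begin{align}
\vec s&=\tilde{\vec e}^*\times\vec h+\vec e\times\tilde{\vec h}^*,
\label{sdef}\\
t_{ij}&=w\delta_{ij}-\tilde e_i^*d_j-e_i\tilde d_j^*-\tilde h_i^*b_j-h_i\tilde b_j^*,
\label{tdef}
\end{align}
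where, by adjointness,
\begin{equation}
w=\tilde{\vec e}^*\cdot\vec d+\tilde{\vec h}^*\cdot\vec b
=\vec e\cdot\tilde{\vec d}^*+\vec h\cdot\tilde{\vec b}^*.
\label{wdef}
\end{equation}

Let the channel be twisted about the $z$-axis at a constant rate $\tau$, with $\tau=0$ for a straight WG.
If $R_{\tau z}$ is the rotation by the angle $\tau z$, a mode has the form
\begin{equation}
(\vec e,\vec h)(R_{\tau z}\rp,z)=(R_{\tau z}\bE,R_{\tau z}\bH)(\rp)\,e^{ikz}.
\label{mode}
\end{equation}
The constant $k$ may be complex. We require only that $(1+|\tau\rp|)(|\bE|^2+|\bH|^2)$ be integrable over the cross section.
For an adjoint mode $m$ and a mode $m'$, define at $z=0$
\begin{align}
\xE_{mm'}&=\int d\rp\, s_z,\\
\xM_{mm'}&=\int d\rp\,\big[t_{zz}+\tau(x\,t_{yz}-y\,t_{xz})\big].
\end{align}
The term with $\tau$ is the flow of angular momentum.
Every such pair obeys the \textit{general momentum--power relation}
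\begin{equation}
\omega\,\xM_{mm'}=k_{m'}\,\xE_{mm'}.
\label{relation}
\end{equation}
Together with the power condition $(k_{m'}-\tilde k_m^*)\xE_{mm'}=0$, it gives $\xM_{mm'}=0$ whenever $k_{m'}\neq\tilde k_m^*$.

For straight lossless dielectrics, the off-diagonal and diagonal parts of Eq.~\eqref{relation} yield the two main results of Ref.~\cite{KH}.
Degeneracy is no obstacle, since every power-orthogonal basis of a degenerate subspace is also momentum-orthogonal.
The proof uses a frequency-domain form of the familiar fact that the canonical and the gauge-invariant momentum currents differ by a curl \cite{Belinfante}.

\paragraph*{Local orthogonality conditions.}

From here on, the WGs are straight, lossless, and nonmagnetic, with a positive definite Hermitian relative permittivity $\varepsilon(\rp)$.
We call a WG smooth if $\varepsilon$ is uniformly positive and bounded with all its derivatives. Its guided modes are understood to decay rapidly with all derivatives.
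With $\psi=(\bE,\bH)$, a \textit{local product} is an expression
\begin{equation}
Q_{mm'}=\int d\rp\sum_{\alpha,\beta}
(\partial^\alpha\psi_m)^\dagger\,C_{\alpha\beta}\,\partial^\beta\psi_{m'}
\label{product}
\end{equation}
subject to three conditions:
(i) The sum runs over finitely many transverse multi-indices.
(ii) The entries of the $6\times6$ matrices $C_{\alpha\beta}$ are polynomials in $x$, $y$, and the transverse derivatives of $\varepsilon$. Their complex coefficients are real-analytic functions of $\varepsilon$ on the set of positive definite tensors.
(iii) The same formula is used for every WG. It may depend on $\omega$.

This class contains expressions with $\bD$, $\bB$, or $\varepsilon^{-1}$.
It also covers $z$-derivatives, which the Maxwell equations convert into transverse ones.
Hermitian symmetry of $Q$ is not assumed.

Fix a number $\delta>0$, as small as one likes.
A \textit{test WG} has $\varepsilon=1+\chi$, where $\chi$ is smooth, compactly supported, and $0\le\chi\le\delta$ as a matrix.
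A \textit{forward mode} of such a WG has $k>\omega/c$ and positive power.
We prove the following \textit{classification of local orthogonality conditions}:
A local product vanishes for all pairs of forward modes with $k_m\ne k_{m'}$, in all test WGs, if and only if
\begin{equation}
Q_{mm'}=f(k_{m'})\,\xE_{mm'}
\label{class}
\end{equation}
with a polynomial $f$ that does not depend on the WG.
In that case Eq.~\eqref{class} holds for all guided modes of all smooth WGs, whatever their contrast. Every polynomial occurs.

Products without derivatives are more rigid still, and we obtain the \textit{uniqueness of the Poynting and Minkowski densities}:
If $Q_{mm'}=\int d\rp\,\psi_m^\dagger C(\varepsilon)\psi_{m'}$ satisfies the same hypothesis, then there are constants $c_0,c_1$ such that
\begin{equation}
\psi^\dagger C(\varepsilon)\psi'=c_0\,s_z+c_1\,t_{zz}
\label{unique}
\end{equation}
for every $\varepsilon$ and all vectors $\psi,\psi'$.
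Both statements remain true if only real symmetric tensors are admitted throughout.

The main results of this letter are the necessity of Eq.~\eqref{class} and the uniqueness \eqref{unique}. All proofs are in Appendix~\ref{appC}.
The difficulty is that the hypothesis concerns only the discrete forward modes of each WG, which do not span its fields.
We approximate wave packets by sums of such modes in wide channels, and reach the backward and evanescent waves by analytic continuation of the Fresnel equation.
This turns orthogonality into an operator identity, which can then be solved.

\paragraph*{Energy and momentum transfer.}

A time-averaged flow that is quadratic in the fields is additive over modes exactly when its cross terms vanish.
By Eq.~\eqref{unique}, the Minkowski stress $t_{zz}$ is therefore the only derivative-free expression that is additive in every WG and reduces to the Maxwell stress in vacuum.
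The Lorentz and Einstein--Laub stresses \cite{Pfeifer} are excluded.
Abraham's tensor has the same $zz$-component as Minkowski's, so the result does not decide between their momentum densities.

Derivatives produce nothing beyond further powers of $k$.
In particular, the right-hand side of Eq.~\eqref{class} is unchanged when the WG and its fields are reflected in a plane containing the axis.
The flows of axial angular momentum and of helicity change sign under this reflection.
Any local expression with this behavior thus either vanishes on all modes or has cross terms in some WG.
Corrections that contain $\partial\varepsilon/\partial\omega$ do not enlarge the list (Appendix~\ref{secclass}).

Anisotropy is essential here.
In isotropic WGs, $\int d\rp[\bE_m^*\times\bH_{m'}]_z$ by itself vanishes for forward modes with different propagation constants \cite{Snyder}.
It is not of the form \eqref{unique}, so it fails in some anisotropic channel.

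\paragraph*{Field quantization in waveguides.}

Propagating light can be quantized at a fixed plane, with the momentum flow as the generator of spatial evolution \cite{Abram,Huttner,Horoshko}.
Reference~\cite{KH} applied this scheme to dispersive anisotropic WGs, and Ref.~\cite{Kundu} gives a related treatment of WG ports.
We take the bosonic operators $\hat a_m(\omega)$ of that scheme as given. They refer to $z=0$ and to a power-orthogonal set of forward modes, with profiles scaled by $(\hbar\omega/\xE_{mm})^{1/2}$.

A local product then defines a normally ordered observable transferred through the plane $z$, with spectral density
\begin{equation}
\hat Q(z,\omega)=\sum_{m,m'}\frac{\hbar\omega\,Q_{mm'}}{\sqrt{\xE_{mm}\xE_{m'm'}}}\,
e^{i(k_{m'}-k_m)z}\,\hat a_m^\dagger\hat a_{m'}.
\end{equation}
This is independent of $z$ precisely when the terms with $k_m\neq k_{m'}$ vanish.
The local quadratic observables conserved in every WG are therefore exactly
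\begin{equation}
\hat Q(\omega)=\sum_m\hbar\omega f(k_m)\,\hat a_m^\dagger\hat a_m ,
\label{quantum}
\end{equation}
where the coefficients of $f$ may depend on $\omega$.
The choices $f=1$ and $f=k/\omega$ give the transferred energy and momentum.
No choice assigns to each photon one of the Abraham values $\hbar\omega v_g/c^2$ or $\hbar\omega^2/(c^2k_m)$ \cite{Barnett}.
The first varies with the material dispersion at fixed $k_m$, and the second is not a polynomial.

\paragraph*{Example: A biaxial core.}

The failure of the other stresses can be seen explicitly.
Let the permittivity at the center of a test WG satisfy $1<\varepsilon<1+\delta$ and $\varepsilon_{xz}\varepsilon_{zy}\ne0$.
Let the reduced $2\times2$ tensor
\begin{equation}
\bar\varepsilon=\varepsilon_{\perp\perp}-\varepsilon_{\perp z}\varepsilon_{z\perp}/\varepsilon_{zz}
\label{schur}
\end{equation}
be diagonal with unequal entries.
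The two plane waves along $z$ have different wavenumbers, $d_z=b_z=0$, and electric fields $(1,0,-\varepsilon_{zx}/\varepsilon_{zz})$ and $(0,1,-\varepsilon_{zy}/\varepsilon_{zz})$.
Their magnetic fields are perpendicular to each other.

The Minkowski cross term of these waves is zero.
The Einstein--Laub stress has the electric part $\varepsilon_0E^2/2-E_zD_z$, which gives the cross term $\varepsilon_0\varepsilon_{xz}\varepsilon_{zy}/\varepsilon_{zz}^2$.
The Lorentz stress, with $\varepsilon_0(E^2/2-E_z^2)$, gives its negative.
By Lemma~\ref{lempacket}, packets of the two waves in a sufficiently wide channel are close to sums of guided modes from two disjoint ranges of $k$.
For each of the two stresses, some pair of these modes must therefore have a nonzero cross term.

\paragraph*{Summary.}

The momentum product of two modes is $k/\omega$ times their power product, also for degenerate modes and for absorbing, bianisotropic, or twisted channels.
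For straight lossless dielectrics, polynomial multiples of the power product exhaust the local orthogonality conditions, and energy and Minkowski momentum exhaust those without derivatives.
The classification concerns formulas valid for all anisotropic channels. We have not classified the additional conditions that hold in families with special symmetry.

\appendix

\section{Mathematical identities}

\noindent
For a smooth real vector field $\vec V$, the Lie derivative of a field $\vec e$ is
$\mathcal L\vec e=\nabla(\vec V\cdot\vec e)-\vec V\times(\nabla\times\vec e)$.
Let $\vec t_V$ have the components $\sum_iV_it_{ij}$.

\begin{lemma}\label{lemid}
Solutions of Eqs.~\eqref{maxwell} and of the adjoint equations satisfy $\nabla\cdot\vec s=0$ and
\begin{equation}
\tilde{\vec e}^*\times\mathcal L\vec h+\mathcal L\vec e\times\tilde{\vec h}^*
=i\omega\,\vec t_V+\nabla\times\vec a,
\label{identity}
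\end{equation}
where $\vec a=(\vec V\cdot\vec e)\tilde{\vec h}^*-(\vec V\cdot\vec h)\tilde{\vec e}^*$.
It suffices that the fields, $\mathcal L\vec e$, and $\mathcal L\vec h$ be locally square integrable.
\end{lemma}

\begin{proof}
The curl equations show that $\nabla\cdot\vec s$ is $i\omega$ times the difference of the two expressions in Eq.~\eqref{wdef}, hence zero.
They also give $\mathcal L\vec e=\nabla(\vec V\cdot\vec e)-i\omega\vec V\times\vec b$ and $\mathcal L\vec h=\nabla(\vec V\cdot\vec h)+i\omega\vec V\times\vec d$. Therefore
\begin{align*}
\tilde{\vec e}^*\times\mathcal L\vec h
={}&-\nabla\times[(\vec V\cdot\vec h)\tilde{\vec e}^*]-i\omega(\vec V\cdot\vec h)\tilde{\vec b}^*\\
&+i\omega[\vec V(\tilde{\vec e}^*\cdot\vec d)-(\vec V\cdot\tilde{\vec e}^*)\vec d],\\
\mathcal L\vec e\times\tilde{\vec h}^*
={}&\nabla\times[(\vec V\cdot\vec e)\tilde{\vec h}^*]-i\omega(\vec V\cdot\vec e)\tilde{\vec d}^*\\
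&+i\omega[\vec V(\tilde{\vec h}^*\cdot\vec b)-(\vec V\cdot\tilde{\vec h}^*)\vec b].
\end{align*}
The sum is Eq.~\eqref{identity}.
Under the stated assumption, all curls and the gradients of $\vec V\cdot\vec e$ and $\vec V\cdot\vec h$ are locally square integrable. The product rules then hold for distributions, by mollification.
\end{proof}

\begin{lemma}\label{lemtrace}
Let $K=\sum_a\kappa_a\pi_a$ be a smooth matrix function with simple eigenvalues $\kappa_a$ and eigenprojectors $\pi_a$, and let $A=\sum_a\sigma_a\pi_a$ be smooth. For any two partial derivatives $\partial,\partial'$,
\begin{equation}
\tr\pi_a(\partial A\,\partial'K-\partial K\,\partial'A)
=\partial\sigma_a\,\partial'\kappa_a-\partial\kappa_a\,\partial'\sigma_a .
\end{equation}
\end{lemma}

\begin{proof}
Let $T$ diagonalize $K$, and put $\Gamma=T^{-1}\partial T$ and $\Gamma'=T^{-1}\partial'T$.
In the eigenbasis, $\partial K$ has the entries $\delta_{ab}\partial\kappa_a+(\kappa_b-\kappa_a)\Gamma_{ab}$, and likewise for $A$ and for $\partial'$.
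For $b\neq a$, both products contribute $-(\sigma_b-\sigma_a)(\kappa_b-\kappa_a)\Gamma_{ab}\Gamma'_{ba}$, so only the diagonal entries remain.
\end{proof}

\section{Maxwell equations for straight dielectric waveguides}

\noindent
In this appendix and in Appendices~\ref{secdetect}--\ref{secunique}, we use units with $\omega=\varepsilon_0=\mu_0=1$.
Shrinking $\delta$ only weakens the hypothesis of the classification, so we assume $\delta\le1/20$.
The $L^2$ product and norm on the cross section are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, and $H^s$ is the Sobolev space of integer order $s$.

\subsection{Propagation operator}

\noindent
Let $\vec p=-i\nabla_\perp$, let $\vec v_z$ be the axial unit vector, and let $u=(\mathcal E_x,\mathcal E_y,\mathcal H_x,\mathcal H_y)$.
The longitudinal Maxwell equations,
\begin{equation}
\mathcal B_z=[\vec p\times\bE]_z,\qquad \mathcal D_z=-[\vec p\times\bH]_z,
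\label{long}
\end{equation}
express the full profile as $\psi=\Lambda u$, with a first-order operator $\Lambda$.
The remaining equations read $Ku=ku$, where \cite{MS}
\begin{equation}
Ku=(\vec p\,\mathcal E_z-\vec v_z\times\bB,\ \ \vec p\,\mathcal H_z+\vec v_z\times\bD).
\label{Kdef}
\end{equation}
Write $s_z=u^\dagger Pu'$. The constant matrix $P$ is real and symmetric, with $P^2=1$.
For any smooth decaying $u,u'$, an integration by parts and Eq.~\eqref{long} give
\begin{align}
\langle u,PKu'\rangle=\int d\rp\,\big(&\bE_\perp^*\cdot\bD'_\perp-\mathcal D_z^*\mathcal E'_z\nonumber\\
&+\bH_\perp^*\cdot\bB'_\perp-\mathcal B_z^*\mathcal H'_z\big).
\label{PK}
\end{align}
The integrand is the Hermitian form $t_{zz}$. Hence $K^\dagger P=PK$.

\subsection{Plane waves}

\noindent
For constant $\varepsilon$, replacing $\vec p$ by a vector $\vec q\in\mathbb C^2$ gives matrices $\Lambda_0(\varepsilon,\vec q)$ and $K_0(\varepsilon,\vec q)$ \cite{Berreman}.
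The eigenvalues $\kappa_1,\dots,\kappa_4$ of $K_0$ are the roots $k$ of the Fresnel determinant
\begin{equation}
\Delta=\det[\varepsilon+\vec k\vec k^T-(\vec k^T\vec k)1],\qquad \vec k=(\vec q,k).
\end{equation}
Where they are distinct, $\pi_a$ denotes the eigenprojectors.

At $\vec q=0$, the $\kappa_a^2$ are the eigenvalues of the positive matrix $\bar\varepsilon$ of Eq.~\eqref{schur}.
The spectral projector $\Pi$ for the two roots in the right half-plane is thus analytic in $(\varepsilon,\vec q)$ near $\vec q=0$, for every $\varepsilon>0$.
At $\vec q=0$ its range consists of the vectors with $\bH_\perp=\vec v_z\times\bar\varepsilon^{1/2}\bE_\perp$, on which $P$ is positive definite.
For real $\vec q$, the matrix $PK_0$ is Hermitian.
It follows for small real $\vec q$ that $\Pi^\dagger P=P\Pi$, and that the range of $\Pi$ is spanned by eigenvectors with real eigenvalues.

We shall use the tensors
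\begin{equation}
\varepsilon^{(g)}=\begin{pmatrix}2&g&1\\ g&2&0\\ 1&0&5\end{pmatrix},\qquad \varepsilon^\star=\varepsilon^{(0)},
\end{equation}
with small real $g$. On the line $\vec q=(q,0)$,
\begin{equation}
\Delta=(2-q^2-k^2)(9-2q^2-2qk-5k^2)-g^2(5-q^2).
\label{quartic}
\end{equation}
For $g=0$, the roots form a TE pair and a TM pair,
\begin{equation}
\pm\sqrt{2-q^2},\qquad \big(-q\pm3\sqrt{5-q^2}\big)/5 .
\label{roots}
\end{equation}

\begin{lemma}\label{lemmono}
Every neighborhood of $\varepsilon^\star$ contains a nonempty open set $\mathcal U$ of tensors with the following property.
The four roots at $\vec q=0$ are distinct, and each of their permutations arises by continuation along a loop of complex $\vec q$ on which they stay distinct.
\end{lemma}

\begin{proof}
For $g=0$, a loop around $q=\sqrt2$ exchanges only the TE roots, and a loop around $q=\sqrt5$ exchanges only the TM roots.
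These loops can avoid the finitely many points where roots coincide, so they act in the same way for small $g$.

At $q=1$ and $g=0$, the roots are $1,-1,1,-7/5$. One TE and one TM root cross at $k=1$, with slopes $-1$ and $-1/2$.
The squared difference of the two roots near $k=1$ is analytic in $(q,g^2)$.
At $q=1$, Eq.~\eqref{quartic} gives $24(k-1)^2=4g^2$ to leading order. The squared difference is therefore
\[
\tfrac14(q-1)^2+\tfrac23g^2+O(|q-1|^3+g^2|q-1|+g^4).
\]
For small $g\ne0$, it has two simple zeros, at $q=1\pm ig\sqrt{8/3}+O(g^2)$.
Follow a fixed path from $q=0$ to a small circle about $q=1$, encircle one zero inside it, and return.
This loop exchanges one TE root with one TM root.

The three transpositions generate all permutations.
The same loops produce them for all tensors close enough to $\varepsilon^{(g)}$.
\end{proof}

\subsection{Guided modes of test waveguides}

\noindent
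Wave packets and symbols are used below in the standard semiclassical way \cite{Zworski}.
Fix a smooth, compactly supported $\varphi$ with $\|\varphi\|=1$. For real $\vec q$ and $0<\nu\le1$, put
\begin{equation}
\varphi_\nu(\rp)=\nu^{1/2}\varphi(\nu^{1/2}\rp)\,e^{i\vec q\cdot\rp}.
\end{equation}

\begin{lemma}\label{lempacket}
Every square integrable mode with $k>1$ of a test WG $\varepsilon(\rp)$ is forward and smooth, and decays exponentially with all derivatives.

Let $\psi_0$ be the amplitude of a plane wave $(\vec q,\kappa)$ in the medium $\varepsilon(0)$, with $1<k_-<\kappa<k_+<1+\delta$.
Then, for each $s$, the packet $\varphi_\nu\psi_0$ differs by $O(\nu^{1/2})$ in $H^s$ from a finite sum of forward modes of the test WG $\varepsilon(\nu\rp)$. Their propagation constants lie in $(k_-,k_+)$.
\end{lemma}

\begin{proof}
Put $N(\vec k)\psi=(-\vec k\times\bH,\vec k\times\bE)$ and $J=N(\vec v_z)$, so that $s_z=\psi^\dagger J\psi'$ and $\|J\|=1$.
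Let $\chi$ act on the electric components only.
The modes are the null vectors of
\begin{equation}
L(\zeta)=1+\chi-N(\vec p)-\zeta J
\end{equation}
at $\zeta=k$. On the maximal domain of $N(\vec p)$, we have $L(\zeta)^\dagger=L(\zeta^*)$.
We work in the strip $\Omega$ given by $\mathrm{Re}\,\zeta>1$ and $|\mathrm{Im}\,\zeta|<1/20$.

(a) \textit{A bound on the power.}
For real $\vec k=(\vec q,k)$ with $k\ge1$, the Hermitian matrix $N(\vec k)$ has the eigenvalues $0$ and $\pm|\vec k|$.
Split a vector as $\psi=\psi_++\psi_\circ$, where $\psi_+$ belongs to $+|\vec k|$, and put $\rho=[1-N(\vec k)]\psi$.
Then $|\psi_\circ|\le|\rho|$ and $(|\vec k|-1)|\psi_+|\le|\rho|$.
Moreover, $\psi_+^\dagger J\psi_+=(k/|\vec k|)|\psi_+|^2$, and $k/|\vec k|\ge2-|\vec k|$. Hence
\begin{align*}
\psi^\dagger J\psi&\ge|\psi_+|^2-|\rho||\psi_+|-2|\psi_+||\psi_\circ|-|\psi_\circ|^2\\
&\ge|\psi|^2-5|\rho||\psi|.
\end{align*}
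Now let $L(\zeta)\psi=\gamma$ with $\zeta\in\Omega$. Apply this inequality to the Fourier transform of $\psi$, with $k=\mathrm{Re}\,\zeta$.
Since $\rho=\gamma-\chi\psi+i(\mathrm{Im}\,\zeta)J\psi$, we have $\|\rho\|\le\|\gamma\|+\|\psi\|/10$, and so
\begin{equation}
\langle\psi,J\psi\rangle\ge\tfrac12\|\psi\|^2-5\|\gamma\|\|\psi\|.
\label{flux}
\end{equation}
For $\gamma=0$, this shows that the modes are forward.

(b) \textit{The resolvent.}
Combine Eq.~\eqref{flux} with $\mathrm{Im}\langle\psi,\gamma\rangle=-(\mathrm{Im}\,\zeta)\langle\psi,J\psi\rangle$ to get $|\mathrm{Im}\,\zeta|\|\psi\|\le3\|\gamma\|$.
The adjoint obeys the same estimate. Thus $L(\zeta)$ is invertible for nonreal $\zeta\in\Omega$, with
\begin{equation}
\|L(\zeta)^{-1}\|\le3/|\mathrm{Im}\,\zeta|.
\label{resolvent}
\end{equation}

(c) \textit{Poles and regularity.}
For $\vec k=(\vec q,\zeta)$, the identity $N^3=(\vec k^T\vec k)N$ gives
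\[
(1-N)^{-1}=1+\frac{N+N^2}{1-|\vec q|^2-\zeta^2}=\pi_\infty+Z(\zeta).
\]
Here $\pi_\infty$ is the orthogonal projector onto fields parallel to $\vec q$.
The remainder $Z$ is holomorphic in $\Omega$ and is $O(1/(1+|\vec q|))$, locally uniformly in $\zeta$.
With these Fourier multipliers, $L(\zeta)\psi=\gamma$ becomes
\begin{equation}
(1+\pi_\infty\chi+Z\chi)\psi=(\pi_\infty+Z)\gamma.
\label{LS}
\end{equation}
The operator $1+\pi_\infty\chi$ is invertible, and $Z\chi$ is compact.
By the analytic Fredholm theorem \cite{RS}, a holomorphic family of the form identity plus compact has a meromorphic inverse if it is injective at one point of its connected domain.
So $L(\zeta)^{-1}$ is meromorphic in $\Omega$.
Its poles are real and simple by Eq.~\eqref{resolvent}, and the residue at a pole $k$ maps into the null space of $L(k)$.

Give $H^s$ the equivalent squared norm $\sum_{|\alpha|\le s}\lambda^{2|\alpha|}\|\partial^\alpha\psi\|^2$.
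For small fixed $\lambda$, multiplication by $\chi(\nu\rp)$ has norm at most $1/2$ for all $\nu\le1$.
Then $1+\pi_\infty\chi$ is uniformly invertible on $H^s$, while $Z$ maps $H^{s-1}$ into $H^s$.
Induction on $s$ in Eq.~\eqref{LS} yields
\begin{equation}
\|\psi\|_{H^s}\le c_s\big(\|\gamma\|_{H^s}+\|\psi\|\big),
\label{regular}
\end{equation}
uniformly in $\nu$ and on compact subsets of $\Omega$.
In particular, the modes are smooth.
They decay exponentially because $\psi=-(1-N)^{-1}\chi\psi$, and the kernel of $(1-N)^{-1}$ decays exponentially with all derivatives for $k>1$.

(d) \textit{Approximation.}
Take the WG $\varepsilon(\nu\rp)$ and $\phi=\varphi_\nu\psi_0$.
On the support of $\phi$, we have $|\nu\rp|=O(\nu^{1/2})$, and each derivative of the envelope gains a factor $\nu^{1/2}$.
So $\gamma=L(\kappa)\phi$ is $O(\nu^{1/2})$ in $H^s$.

Let $\theta(\zeta)=(\zeta-k_-)(k_+-\zeta)$. On the circle with diameter $[k_-,k_+]$, we have $|\theta|=(k_+-k_-)|\mathrm{Im}\,\zeta|$.
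By Eqs.~\eqref{resolvent} and \eqref{regular}, $\theta L^{-1}$ is bounded on $H^s$ along this circle, uniformly in $\nu$. The factor $\theta$ also removes any poles at $k_\pm$.
By the residue theorem,
\[
\Phi=\frac1{2\pi i}\oint d\zeta\,\theta(\zeta)L(\zeta)^{-1}J\phi
\]
is a finite sum of modes with $k\in(k_-,k_+)$.
Finally, $L(\zeta)^{-1}J\phi=[L(\zeta)^{-1}\gamma-\phi]/(\zeta-\kappa)$.
Hence $\Phi=-\theta(\kappa)\phi+O(\nu^{1/2})$ in $H^s$, where $\theta(\kappa)>0$.
\end{proof}

\section{Derivation of the orthogonality results}
\label{appC}

\subsection{Momentum--power relation}

\noindent
Apply Lemma~\ref{lemid} with $\vec V=\vec v_z+\tau\vec v_z\times\vec r$.
For a mode \eqref{mode}, $\mathcal L$ acts as multiplication by $ik_{m'}$.
The $z$-component of Eq.~\eqref{identity} is then
\[
ik_{m'}s_z=i\omega\,[t_{zz}+\tau(x\,t_{yz}-y\,t_{xz})]+\partial_xa_y-\partial_ya_x .
\]
Integrate against a smooth transverse cutoff of radius $R$.
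The last two terms contribute $O(1/R)$, because $\vec a$ is integrable over the cross section. Letting $R\to\infty$ proves Eq.~\eqref{relation}.
The same cutoff applied to $\nabla\cdot\vec s=0$ shows that the flux $\xE_{mm'}\exp[i(k_{m'}-\tilde k_m^*)z]$ is constant. This is the power condition.

\subsection{Guided modes determine local operators}
\label{secdetect}

\noindent
Call a $4\times4$ differential operator $A$ \textit{universal} if its coefficients obey conditions (ii) and (iii) and do not contain $x,y$ explicitly.
Sums, products, and formal adjoints of universal operators are universal, and so is $K$.

The symbol of $A$ is obtained by moving all factors $\vec p$ to the right and replacing them by $\vec q$.
Its part $A_n$ of \textit{weight} $n$ collects the terms in which $\varepsilon$ carries $n$ derivatives in total.
The symbol of a product is
\begin{equation}
\sum_\alpha\frac{(-i)^{|\alpha|}}{\alpha!}\,\partial_{\vec q}^\alpha A\;\partial_{\vec r}^\alpha A',
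\label{compose}
\end{equation}
where each $\partial_{\vec r}$ raises the weight by one.
The value and the derivatives of $\varepsilon$ at a point can be prescribed independently. Identities between universal operators therefore hold weight by weight.

\begin{lemma}\label{lemdetect}
If $X$ is universal and $\langle u_m,PXu_{m'}\rangle=0$ for all pairs of forward modes of all test WGs, then $X=0$.
\end{lemma}

\begin{proof}
Suppose otherwise, and let $n$ be the lowest weight with $X_n\not\equiv0$.
Choose any value with $1<\varepsilon(0)<1+\delta$, and any values for the finitely many derivatives that occur in $X_n$.
A test WG with these data is obtained by multiplying the Taylor polynomial of $\chi$ by a narrow cutoff.
For small real $\vec q$, the two roots belonging to $\Pi$ lie in $(1,1+\delta)$.
Let $u_0,u_0'$ be eigenvectors of $K_0$ for these roots, possibly equal.

In the WG $\varepsilon(\nu\rp)$, terms of weight $j$ carry the factor $\nu^j$.
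Thus $\nu^{-n}X$ is bounded from $H^s$ to $L^2$ uniformly in $\nu$, where $s$ is its order, and
\[
\lim_{\nu\to0}\nu^{-n}\langle\varphi_\nu u_0,PX\varphi_\nu u_0'\rangle=u_0^\dagger PX_nu_0'.
\]
By Lemma~\ref{lempacket}, we may replace both packets by finite sums of forward modes without changing the limit.
The limit is therefore zero.
Since $\Pi^\dagger P=P\Pi$, we conclude that
\begin{equation}
\Pi X_n\Pi=0.
\label{PXP}
\end{equation}

Every $\vec q$-derivative of the left-hand side at $\vec q=0$ is analytic in $\varepsilon$, and it vanishes on an open set.
The positive tensors form a connected set, so Eq.~\eqref{PXP} holds near $\vec q=0$ for all $\varepsilon>0$.
For $\varepsilon$ in the set $\mathcal U$ of Lemma~\ref{lemmono}, it says that $\pi_aX_n\pi_b=0$ whenever $a$ and $b$ label positive roots.
As $X_n$ is polynomial in $\vec q$, continuation along the loops extends this to all sixteen pairs $(a,b)$.
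Thus $X_n=0$ for $\varepsilon\in\mathcal U$, and then identically, a contradiction.
\end{proof}

\subsection{Operators commuting with propagation}
\label{seccommute}

\begin{lemma}\label{lemcommute}
A universal operator $A$ with $[A,K]=0$ is a polynomial in $K$ with constant coefficients.
\end{lemma}

\begin{proof}
Let $A\ne0$ have lowest weight $n$.
By Eq.~\eqref{compose}, the weights $n$ and $n+1$ of the commutator give $[A_n,K_0]=0$ and
\begin{multline*}
[A_{n+1},K_0]+[A_n,K_1]\\
=i\sum_{j=x,y}\big(\partial_{q_j}A_n\,\partial_jK_0-\partial_{q_j}K_0\,\partial_jA_n\big).
\end{multline*}
Work near $(\varepsilon,\vec q)=(\varepsilon^\star,0)$ with real $\vec q$, where the four roots are real and distinct.
There $A_n=\sum_a\sigma_a\pi_a$.
Multiply the last equation by $\pi_a$ and take the trace. Both commutators drop out, and Lemma~\ref{lemtrace} gives
\begin{equation}
\sum_j\big(\partial_{q_j}\sigma_a\,\partial_j\kappa_a-\partial_{q_j}\kappa_a\,\partial_j\sigma_a\big)=0.
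\label{poisson}
\end{equation}
None of the roots \eqref{roots} is constant in $q$. By analyticity, $\nabla_{\vec q}\kappa_a\ne0$ on a dense subset.
Denote the real coordinates of the tensor $\varepsilon$ by $\varepsilon^I$.

(a) \textit{The lowest weight is zero.}
Suppose $n\ge1$. Some $\sigma_a$ is nonzero; let $\ell\ge1$ be the highest order of the derivatives of $\varepsilon$ on which it depends.
Derivatives of order $\ell+1$ enter Eq.~\eqref{poisson} only through $\partial_j\sigma_a$, and linearly, so their contribution must vanish by itself.
Choose $\partial^\beta\varepsilon^I=\eta^\beta$ for one $I$ and all $|\beta|=\ell+1$, with $\eta\in\mathbb R^2$. Set the other derivatives of that order to zero. This gives
\[
(\eta\cdot\nabla_{\vec q}\kappa_a)\sum_{|\alpha|=\ell}\eta^\alpha\,
\frac{\partial\sigma_a}{\partial(\partial^\alpha\varepsilon^I)}=0 .
\]
Both factors are polynomials in $\eta$, and the first is nonzero on a dense set of $(\varepsilon,\vec q)$.
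So the second vanishes for every $I$, contrary to the choice of $\ell$.

(b) \textit{The eigenvalue $\sigma_1$ is a function of $\kappa_1$.}
Now $n=0$. Let $\kappa=\kappa_1$ be the root near $\sqrt2$, and let $\sigma=\sigma_1$.
The first derivatives of $\varepsilon$ are free, so Eq.~\eqref{poisson} becomes
\[
\partial_{q_j}\sigma\,\partial_I\kappa=\partial_{q_j}\kappa\,\partial_I\sigma
\quad\text{for all }j,I,
\]
where $\partial_I=\partial/\partial\varepsilon^I$.
Since $\partial\kappa/\partial\varepsilon_{yy}\ne0$, we can define $\mu=(\partial\sigma/\partial\varepsilon_{yy})/(\partial\kappa/\partial\varepsilon_{yy})$.
Then $\partial_{q_j}\sigma=\mu\,\partial_{q_j}\kappa$.
It follows that $\partial_I\sigma=\mu\,\partial_I\kappa$ wherever $\nabla_{\vec q}\kappa\neq0$, and hence everywhere in the neighborhood.
Thus $d\sigma=\mu\,d\kappa$ with $d\kappa\ne0$, and locally $\sigma=f(\kappa)$ with an analytic function $f$.

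(c) \textit{The function $f$ is a polynomial.}
Set $\varepsilon=\varepsilon^\star$ and $\vec q=(q,0)$, so that $\kappa=\sqrt{2-q^2}$.
Then $K_0$ commutes with the constant projector $\pi_{\rm TE}$ onto $(\mathcal E_y,\mathcal H_x)$, and $\pi_1=\frac12(1+K_0/\kappa)\pi_{\rm TE}$.
Therefore
\[
\kappa f(\kappa)=\kappa\tr(\pi_1A_0)=\kappa\,U(q)+W(q)
\]
with polynomials $U,W$.
The left-hand side is even in $q$, so we may replace $U$ and $W$ by their even parts. These are polynomials in $q^2=2-\kappa^2$.
Hence $\kappa f(\kappa)=F(\kappa)$ for a polynomial $F$.

Choose the set $\mathcal U$ of Lemma~\ref{lemmono} within the present neighborhood.
Continuation along the loops turns $\kappa_1\sigma_1=F(\kappa_1)$ into the same relation for all four roots.
So $K_0A_0=F(K_0)$ for $\varepsilon\in\mathcal U$, and then identically.
At $\varepsilon^\star$ and $q=\sqrt2$, the matrix $K_0$ is singular. Multiplying by a left null vector gives $F(0)=0$.
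Thus $f$ is a polynomial, and $A_0=f(K_0)$.

Finally, $A-f(K)$ commutes with $K$ and has no part of weight zero. By (a), it vanishes.
\end{proof}

\subsection{Classification of local products}
\label{secclass}

\noindent
Insert $\psi=\Lambda u$ into Eq.~\eqref{product} and integrate by parts.
This gives $Q_{mm'}=\langle u_m,PAu_{m'}\rangle$, where $A$ is a polynomial in $x,y$ with universal operators as coefficients.
Since $K^\dagger P=PK$,
\begin{equation}
\langle u_m,P[A,K]u_{m'}\rangle=(k_{m'}-k_m)\,Q_{mm'}.
\label{commutator}
\end{equation}
Under the hypothesis, this vanishes for all pairs of forward modes of test WGs, including those with $k_m=k_{m'}$.
If $A$ does not contain $x,y$ explicitly, Lemmas~\ref{lemdetect} and \ref{lemcommute} give $A=f(K)$.
This is an operator identity for every smooth profile, and it implies Eq.~\eqref{class}.

It remains to exclude explicit coordinates.
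Translates of test WGs are test WGs.
The hypothesis is therefore preserved by shifting the explicit $x,y$ in $A$, and hence by differentiating with respect to them.
If $A$ had positive degree in $x,y$, repeated differentiation would give an operator $xA^x+yA^y+A'$ that satisfies the hypothesis, with $A^x,A^y,A'$ universal and $(A^x,A^y)\ne0$.
One more differentiation shows that $A^x=f_x(K)$ and $A^y=f_y(K)$ with polynomials $f_x,f_y$.
The commutator of this operator with $K$,
\[
[x,K]f_x(K)+[y,K]f_y(K)+[A',K],
\]
is then universal. It vanishes by Eq.~\eqref{commutator} and Lemma~\ref{lemdetect}.
Its part of weight zero gives
\[
i\sum_j(\partial_{q_j}K_0)f_j(K_0)+[A'_0,K_0]=0.
\]
Take $\varepsilon=1$, where $K_0\Pi=\kappa\Pi$ with $\kappa=(1-|\vec q|^2)^{1/2}$ and $\tr(\Pi\,\partial_{q_j}K_0)=-2q_j/\kappa$.
The trace against $\Pi$ yields $q_xf_x(\kappa)+q_yf_y(\kappa)=0$ for all small $\vec q$.
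Hence $f_x=f_y=0$, a contradiction.

Conversely, $\langle u_m,Pf(K)u_{m'}\rangle$ is a local product for every polynomial $f$.
It equals $f(k_{m'})\xE_{mm'}$ and so vanishes for $k_m\ne k_{m'}$.
This completes the classification.

The proof has two immediate extensions.
First, the tensors in Lemma~\ref{lemmono} are real, and no step needs a complex variation of $\varepsilon$. The argument thus applies unchanged within the real symmetric tensors.
Second, the $C_{\alpha\beta}$ may depend polynomially on finitely many further material fields and their derivatives, such as $\partial\varepsilon/\partial\omega$. In a test WG these fields are smooth, compactly supported, and chosen freely.
One appends them to the coordinates $\varepsilon^I$ and rescales them together with $\varepsilon$.
The proofs never require $K$ to depend on every coordinate, and $d\sigma=\mu\,d\kappa$ shows that $f$ is independent of the new ones.

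\subsection{Products without derivatives}
\label{secunique}

\noindent
For $Q_{mm'}=\int d\rp\,\psi_m^\dagger C(\varepsilon)\psi_{m'}$, the weight-zero part of $A=f(K)$ reads
\begin{equation}
\Lambda_0^\dagger C\Lambda_0=Pf(K_0)\qquad(\vec q\text{ real}).
\label{zero}
\end{equation}
Write $f(k)=f_{\rm e}(k^2)+kf_{\rm o}(k^2)$, and take $\varepsilon=1$ and $\vec q=(q,0)$.
Let $u_1$ and $u_4$ be the unit vectors for $\mathcal E_x$ and $\mathcal H_y$.
Equation~\eqref{Kdef} gives $K_0u_1=u_4$ and $K_0u_4=(1-q^2)u_1$, so that
\begin{align*}
u_1^\dagger Pf(K_0)u_1&=f_{\rm o}(1-q^2),\\
u_1^\dagger Pf(K_0)u_4&=f_{\rm e}(1-q^2).
\end{align*}
The vector $\Lambda_0u_1$ is independent of $q$, and $\Lambda_0u_4$ is of first degree in $q$.
By Eq.~\eqref{zero}, both polynomials $f_{\rm o}$ and $f_{\rm e}$ are therefore constant, and $f=c_0+c_1k$.

Subtract the matrix of the form $c_0s_z+c_1t_{zz}$ from $C$.
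By Eqs.~\eqref{PK} and \eqref{zero}, the remainder $M$ satisfies $\Lambda_0^\dagger M\Lambda_0=0$ for all $\varepsilon$ and all real $\vec q$.
Use $(u,\mathcal D_z,\mathcal B_z)$ as coordinates for $\psi$.
Then $\Lambda_0u=(u,Yu)$, where the map $Y(\vec q)$ given by Eq.~\eqref{long} is linear in $\vec q$ and is onto $\mathbb C^2$ for $\vec q\ne0$.
In block form,
\[
M_{11}+(M_{12}Y+Y^\dagger M_{21})+Y^\dagger M_{22}Y=0 .
\]
The terms of degree zero and two in $\vec q$ give $M_{11}=M_{22}=0$.
The linear term shows that $M_{21}$ vanishes on the kernel of $Y(\vec q)$, which consists of the vectors with $\bE_\perp$ and $\bH_\perp$ parallel to $\vec q$.
These kernels span $\mathbb C^4$ as $\vec q$ varies.
Hence $M_{21}=0$, and then $M_{12}=0$.
This proves Eq.~\eqref{unique}.

\end{document}
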